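\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lag}{\mathsf{L}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eop}{\hfill$\square$}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{ass}{Assumption}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\bf When do small pre-trends imply small bias in Difference-in-Differences estimation?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Equivalence tests can establish that two groups moved almost in parallel before a treatment. To draw conclusions about the treatment effect, researchers then assume that later violations of parallel trends are at most a multiple $M$ of the earlier ones. We prove this ``relative magnitudes'' restriction for every non-explosive linear dynamic factor model with independent or weakly dependent shocks. No moments are required, unit roots are allowed, and selection into treatment may depend on all past and future shocks. With $q$ state variables, independent shocks and $T$ placebo periods, the restriction holds with $M=3\sqrt{2q+1}$, except with probability of order $q^2\log^2T/T$. The order $\sqrt q$ is optimal whenever $T$ is at most polynomial in $q$, and the probability is optimal up to logarithms. For fixed $q$, the smallest valid multiple tends to one as $T$ grows.
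\end{abstract}

\section{Introduction}

A Difference-in-Differences (DiD) estimate is biased by the amount by which the treatment and the control group would have drifted apart without the treatment. This drift cannot be observed, so researchers examine the drift before the treatment instead. Conventional pre-tests do this poorly \citep{roth2022}, and \citet{ds2024} replace them by equivalence tests, which can certify that the pre-trends are below a threshold. The certificate, however, concerns the past. To use it one has to believe that the bias is not much larger than the pre-trends. \citet{mp2018} and \citet{rr2023} turn such beliefs into formal restrictions. In the relative magnitudes restriction of the latter paper, post-treatment violations are at most $M$ times the largest pre-treatment violation, where $M$ is chosen by the researcher and $M=1$ serves as a benchmark.

We ask whether this restriction can be derived from a model for the outcomes, and how large $M$ has to be. There are three obstacles. Trends are not stationary, so past and future violations do not have the same distribution. Aggregate shocks may be rare and very large. Finally, the treated units are not chosen at random. They may be selected because of recent or expected shocks, and the control group may be selected because its pre-trends look good.

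Our main result shows that the restriction survives all three. Suppose that untreated outcomes load on a $q$-dimensional state which follows a non-explosive linear recursion with independent and identically distributed shocks. We impose nothing on the distribution of the shocks, the initial state or the selection mechanism. Then the bias in the first treated period is at most $3\sqrt{2q+1}$ times the largest of the $T$ placebo effects, except with probability of order $q^2\log^2T/T$. The same multiple works for several treated periods and for weakly dependent shocks. Together with our lower bounds, this identifies three regimes for the smallest multiple that is valid with probability $1-\alpha$, where $\alpha$ is small.
\begin{itemize}
\item If $T$ is much smaller than $q^2/\alpha$, the multiple is at least exponential in $q^2/(\alpha T)$, up to a factor $q$.
\item Once $T$ exceeds $q^2/\alpha$ by logarithmic factors, and as long as $T$ is polynomial in $q$, the multiple is of exact order $\sqrt q$.
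\item If $q$ is fixed and $T\to\infty$, the multiple tends to one.
\end{itemize}
The benchmark $M=1$ is thus the correct limit, but no multiple that is free of the dimension is valid unless $T$ is exponential in $q$. Apart from a factor of order $\sqrt{\log T}$, no other way of using the pre-trends avoids the multiple $\sqrt q$.

Our paper is related to work that takes an extrapolation restriction as its starting point, such as \citet{rr2023} and \citet{mh2025}, and to \citet{wscc2026}, who express the multiple through changes in the strength of confounding. \citet{gsw2022} characterize the restrictions on selection under which trends are exactly parallel. Conformal methods also compare post-treatment with pre-treatment discrepancies \citep{cwz2021,dc2026}, typically under stationarity or exchangeability of these discrepancies. Both properties can fail in our model. The bias bound for synthetic controls in \citet{adh2010} uses bounded factors and a lower bound on the eigenvalues of their second moment matrix, and we need neither. We are not aware of an earlier result that derives the relative magnitudes restriction uniformly over nonstationary factor models and selection rules.

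Mathematically, our theorem is a stochastic version of Tur\'an's inequalities, which bound a deterministic linear recurrence by its earlier values (\citealp{turan1984,montgomery1994}; see \citealp{zhang2026} for recent sharp rates of extrapolation). For non-explosive autoregressions, \citet{lw1983} show under moment conditions that the leverage of the latest observation tends to zero, and \citet{ghai2020} obtain related structural bounds for bounded or Gaussian noise. Our proof borrows the telescoping of log-determinants from this literature. It also uses the $D$-optimal designs of \citet{kw1960}, the exchange step of \citet{wynn1970}, and the passage to tensor powers of \citet{barvinok2014}. A similar count of informative observations appears in the streaming algorithms of \citet{wy2022}, where it depends on a condition number. Condition numbers cannot be bounded in our setting, and the main work is to remove them.

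Section \ref{sec:model} introduces the model, and Section \ref{sec:problem} formulates the problem. Section \ref{sec:theory} contains the assumptions, the upper and lower bounds, and their consequences for equivalence tests. Section \ref{sec:ext} treats first differences and staggered adoption, and Section \ref{sec:concl} concludes. All longer proofs are in the Appendix.

\section{Pre-trends and bias in the canonical DiD model}\label{sec:model}

We use the timing of \citet{ds2024}. Nobody is treated in periods $1,\dots,T+1$, and $T+1$ is the base period. Units with $G_i=1$ are treated in periods $T+2,\dots,T+1+h$, and there is no anticipation. Let
\[
\gamma_t=\E[Y_{i,t}(0)\mid G_i=1]-\E[Y_{i,t}(0)\mid G_i=0]
\]
be the gap in untreated outcomes. Here the expectation averages over units and holds aggregate shocks fixed, so that $\gamma_t$ is a random variable. Define
\[
\beta_l=\gamma_l-\gamma_{T+1}\quad(l=1,\dots,T),\qquad b_j=\gamma_{T+1+j}-\gamma_{T+1}\quad(j=1,\dots,h).
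\]
The placebo effects $\beta$ are identified. The DiD contrast for the $j$th treated period identifies $\pi_j+b_j$, where $\pi_j$ is the average effect on the treated. Thus $b$ is the vector of biases.

Our leading example is a model with interactive fixed effects \citep{bai2009},
\begin{equation}\label{factor}
Y_{i,t}(0)=\alpha_i+\lambda_t+\Lambda_i'x_t+u_{i,t},\qquad x_t=Ax_{t-1}+\varepsilon_t\in\R^q,
\end{equation}
in which $u_{i,t}$ averages to zero in both groups. Up to an additive constant, $\gamma_t=c'x_t$, where $c$ is the difference between the average loadings of the two groups. We write $\calF_q$ for the class of all such models in which the eigenvalues of $A$ have modulus at most one and the $\varepsilon_t$ are independent and identically distributed. The vectors $x_0$ and $c$ are arbitrary and may depend on the entire sequence of shocks. The class contains stationary ARMA factors, polynomial trends, seasonal patterns, and integrated or cointegrated factors of any order that fits into $q$ states.

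\section{Extrapolating pre-trends}\label{sec:problem}

The equivalence tests of \citet{ds2024} bound one of the quantities
\[
\|\beta\|_\infty=\max_l|\beta_l|,\qquad \beta_{RMS}=\Big(\frac1T\sum_{l=1}^T\beta_l^2\Big)^{1/2},\qquad |\bar\beta|=\Big|\frac1T\sum_{l=1}^T\beta_l\Big|.
\]
The average cannot bound the bias in $\calF_q$, since for $q\ge2$ one can always choose $c\ne0$ with $\bar\beta=0$. For the maximum we look for a number $M$ such that
\begin{equation}\label{rm}
\|b\|_\infty\le M\|\beta\|_\infty
\end{equation}
holds with high probability, and we ask the same question for the root mean square. The bound must not depend on $A$, on the distribution of the shocks or on $c$, because the researcher knows none of them. For $h=1$ we define
\[
M^*(q,T,\alpha)=\inf\big\{M\ge0:\ \Pp(|b_1|>M\|\beta\|_\infty)\le\alpha\ \text{ for every model in }\calF_q\big\}.
\]

\section{Theory and Implementation}\label{sec:theory}

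\subsection{Assumptions}

We work in a setting that is more general than \eqref{factor}. Let $\Lag$ denote the lag operator and let $T\ge2$.

\begin{ass}\label{ass1}
There are integers $r,d\ge1$, a non-random real polynomial $p(z)=\prod_{j=1}^r(1-\phi_jz)$ with $\phi_1=1$ and $|\phi_j|\le1$ for all $j$, and a strictly stationary sequence $(\eta_t)_{t\in\mathbb Z}$ in $\R^d$, such that
\[
p(\Lag)\gamma_t=\theta'\eta_t\qquad(t>r).
\]
The vector $\theta$ and the initial values $\gamma_1,\dots,\gamma_r$ are arbitrary random variables.
\end{ass}

The root $\phi_1=1$ absorbs the group fixed effect. Let $\omega(m)$ be the absolute regularity coefficient of $\eta$, that is, the total variation distance between the joint law of $(\eta_t)_{t\le0}$ and $(\eta_t)_{t>m}$ and the product of their laws.

\begin{ass}\label{ass2}
The integer $m\ge0$ satisfies $\omega(m)\le T^{-2}$.
\end{ass}

We call $D=r+d$ the dimension of the model. Appendix \ref{app:factor} shows that every model in $\calF_q$ satisfies both assumptions with $D=2q+1$ and $m=q$. If $\omega$ decays geometrically, one can take $m$ of order $\log T$.

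Our results hold simultaneously for all values of $\theta$ and all initial values. To express this, let $\calV$ be the random vector space of all real sequences $(v_t)_{t\ge1}$ for which there is a $\vartheta\in\R^d$ with $p(\Lag)v_t=\vartheta'\eta_t$ for all $t>r$. Since $p(1)=0$, the sequence $v_t=\gamma_t-\gamma_{T+1}$ belongs to $\calV$. Its first $T+1+h$ entries are $(\beta,0,b)$.

\subsection{Bounds on the bias}

\subsubsection{The maximum placebo effect}

For an integer $k\ge1$ put
\[
D_k=\binom{D+k-1}{k},\qquad M_k=(9D_k)^{1/(2k)},\qquad p_k=\frac{216\,D\,(hkD_k\log_2^2T+m)}{T}.
\]

\begin{thm}\label{thm:max}
Let Assumptions \ref{ass1} and \ref{ass2} hold, and let $h,k\ge1$. With probability at least $1-p_k$, every $v\in\calV$ satisfies
\begin{equation}\label{main}
\max_{1\le j\le h}|v_{T+1+j}|\ \le\ M_k\max_{1\le t\le T+1}|v_t|.
\end{equation}
In particular, \eqref{rm} holds with $M=M_k$ on this event. For $k=1$,
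\[
\Pp\big(\|b\|_\infty>3\sqrt D\,\|\beta\|_\infty\big)\le\frac{216\,D\,(hD\log_2^2T+m)}{T}.
\]
\end{thm}

\begin{rem}\label{rem:max}\rm
\begin{itemize}
\item[(a)] Larger values of $k$ exchange a longer panel for a smaller multiple. We have $M_k\le3^{1/k}\sqrt{e(1+D/k)}$ and $D_k\le(k+1)^{D-1}$. For fixed $D$, $h$ and $m$, the choice $k=\lfloor T^{1/(D+1)}\rfloor$ gives
\[
M_k=1+O\big(T^{-1/(D+1)}\log T\big),\qquad p_k=O\big(T^{-1/(D+1)}\log^2T\big).
\]
\item[(b)] The event in the theorem depends only on $\eta$. It therefore covers at once every group of units that one might treat and every weighted control group that one might construct. This includes weights chosen to make the pre-trends flat.
\item[(c)] Neither non-explosiveness nor weak dependence can simply be dropped. If $\gamma_t=B^t$ with $B>1$, then $|b_1|>(B-1)\|\beta\|_\infty$. The same inequality holds with probability at least $1-(T+2)/n$ if $\gamma_t-\gamma_{t-1}=B^{(t+U)\bmod n}$ with $U$ uniform on $\{0,\dots,n-1\}$, although these increments are stationary and bounded.
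\item[(d)] The proof has three steps. By stationarity, the probability that \eqref{main} fails is at most the expected fraction of recent dates at which the analogous inequality fails. Each such date enlarges a determinant associated with the past by a fixed factor. It remains to bound the growth of this determinant, which can be arbitrarily large when shocks have no moments. We show that at each time scale unusually large shocks affect only $O(d)$ directions on average. A truncated determinant then charges each shock only for the directions that it affects.
\end{itemize}
\end{rem}

\subsubsection{The root mean square}

The same argument bounds the leverage of the treated periods,
\[
\kappa=\sup_{v\in\calV}\ \sum_{j=1}^hv_{T+1+j}^2\Big/\sum_{t=1}^{T+1}v_t^2,
\]
where $0/0=0$ and $x/0=\infty$ for $x>0$. Let $b_{RMS}=(h^{-1}\sum_jb_j^2)^{1/2}$.

\begin{thm}\label{thm:rms}
Under Assumptions \ref{ass1} and \ref{ass2}, $\E\min(1,\kappa)\le216\,D\,(hD\log_2T+m)/T$. Consequently, for $0<M\le\sqrt{T/h}$,
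\[
\Pp\big(b_{RMS}>M\beta_{RMS}\big)\le\frac{216\,D\,(D\log_2T+m/h)}{M^2}.
\]
\end{thm}

Here the multiple is of order $D$, up to logarithms, and it grows with the desired confidence. For the maximum it is of order $\sqrt D$, and the confidence level affects only the number of periods required. The next result shows that this difference is real.

\subsection{Lower bounds}

\begin{thm}\label{thm:lower}
Let $h=1$ and $q\ge4$.
\begin{itemize}
\item[(1)] Let $K\ge1$ be an integer with $2(T+1)\le(q/4)^K$, and let $0\le M<\sqrt q/(4K)-1/2$. There is a model in $\calF_q$ with $\Pp(|b_1|>M\|\beta\|_\infty)\ge1/2$.
\item[(2)] Let $\mathcal I(\beta)$ be any interval, depending measurably on $\beta$, such that $\Pp(b_1\in\mathcal I(\beta))\ge1-\alpha$ throughout $\calF_q$. There is a model in $\calF_q$ in which, with probability at least $1-3\alpha$, the length of $\mathcal I(\beta)$ is at least $2\sqrt q$ while $\|\beta\|_\infty\le2\sqrt{2\log(2(T+1)/\alpha)}$.
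\item[(3)] There are a universal constant $c_0>0$ and a model in $\calF_q$ such that
\begin{align*}
\Pp(|b_1|>M\|\beta\|_\infty)&\ge c_0\min\Big\{1,\frac{q^2}{T\log(qM)}\Big\}&&\text{for all }M\ge1,\\
\Pp(|b_1|>M\beta_{RMS})&\ge c_0\,q^2/M^2&&\text{for }q\le M\le q\sqrt T/8.
\end{align*}
\end{itemize}
\end{thm}

Part (3) shows that the probabilities in Theorem \ref{thm:max} (for $k=1$) and in Theorem \ref{thm:rms} are optimal in $\calF_q$ up to logarithmic factors. Combining the upper and lower bounds gives the three regimes described in the Introduction.

\begin{cor}\label{cor:regimes}
Let $0<\alpha<1/2$ and $q\ge4$.
\begin{itemize}
\item[(1)] If $\alpha<c_0$, then $M^*(q,T,\alpha)\ge q^{-1}\exp\{c_0q^2/(\alpha T)\}$.
\item[(2)] If $T/\log_2^2T\ge2600\,q^2/\alpha$, then $M^*(q,T,\alpha)\le3\sqrt{2q+1}$. For every integer $K\geq1$ there are $c_K>0$ and $q_K$ such that $M^*(q,T,\alpha)\ge c_K\sqrt q$ whenever $T\le q^K$ and $q\ge q_K$.
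\item[(3)] $\lim_{T\to\infty}M^*(q,T,\alpha)=1$.
\end{itemize}
\end{cor}

\subsection{Implementing the bounds with equivalence tests}

The preceding results concern population quantities. They combine with any method of inference that is valid given the aggregate shocks and the composition of the groups.

\begin{cor}\label{cor:inference}
Let Assumptions \ref{ass1} and \ref{ass2} hold.
\begin{itemize}
\item[(1)] Consider a test of $\mathrm H_0:\|\beta\|_\infty\ge\delta$ that has level $\alpha$ conditionally on $\gamma$. The probability that it concludes equivalence although $\|b\|_\infty>M_k\delta$ is at most $\alpha+p_k$.
\item[(2)] Suppose that $\Pp(\|\beta\|_\infty\le\mathcal U^*)\ge1-\alpha_1$ and that the intervals $\hat\pi_j\pm\hat c_j$ cover $\pi_j+b_j$ for all $j$ with probability at least $1-\alpha_2$. Then the intervals $\hat\pi_j\pm(\hat c_j+M_k\,\mathcal U^*)$ cover $\pi_j$ for all $j$ with probability at least $1-\alpha_1-\alpha_2-p_k$.
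\end{itemize}
\end{cor}

For (1), note that on the event of Theorem \ref{thm:max} the inequality $\|b\|_\infty>M_k\delta$ implies $\mathrm H_0$. Part (2) is a union bound. If the sampling guarantees are asymptotic in the number of units, so are the conclusions. \citet{ds2024} suggest comparing the estimated effect with the smallest threshold $\mathcal U^*$ at which equivalence can be concluded. Part (2) gives this comparison a coverage guarantee, provided that $\mathcal U^*$ is multiplied by $M_k$.

\section{First differences, exogenous selection and staggered adoption}\label{sec:ext}

\citet{rr2023} state their restriction for the changes $\Delta\gamma_t=\gamma_t-\gamma_{t-1}$. These satisfy $p(\Lag)\Delta\gamma_t=\theta'\Delta\eta_t$ for $t>r+1$, and $\Delta\eta$ satisfies Assumption \ref{ass2} with $m+1$ in place of $m$. For $T\ge3$ we can therefore apply Theorem \ref{thm:max} with $(T-1,m+1)$ in place of $(T,m)$. With the corresponding probability,
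\[
\max_{1\le j\le h}|\Delta\gamma_{T+1+j}|\le M_k\max_{2\le t\le T+1}|\Delta\gamma_t|,
\]
which is exactly their restriction with the multiple $M_k$.

If $\theta$ is independent of $\eta$, we may condition on $\theta$ and replace $\eta_t$ by the scalar $\theta'\eta_t$. Then $d=1$, and the number of shocks plays no role. For example, if any number of factors follow random walks and selection is independent of their increments, then $D=2$.

Finally, suppose that cohorts adopt the treatment at several non-random dates and that the gap between each cohort and the never-treated group satisfies Assumption \ref{ass1} with the same $p$ and $\eta$. All these gaps belong to $\calV$. Hence \eqref{rm} holds for all cohorts at once, except with probability at most the sum of $p_k$ over the distinct adoption dates.

\section{Conclusion}\label{sec:concl}

We have shown that pre-trends bound the bias of DiD estimates in all non-explosive linear factor models with weakly dependent shocks, whatever the tails of the shocks and however units select into treatment. Over a polynomial range of panel lengths, the multiple is of the order of the square root of the dimension of the dynamics, and it tends to one in very long panels.

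The results have limits. The dimension cannot be left unrestricted, and the adoption date is treated as fixed. Our numerical constants are far too large to be applied to panels with a few periods, and Theorem \ref{thm:lower} shows that in such panels no moderate multiple is valid throughout $\calF_q$ unless $q$ is small. Our upper and lower bounds on the probability of failure differ by logarithmic factors. When $T$ is superpolynomial but subexponential in $q$, they also leave a gap for the multiple, between $\sqrt{q/\log T}$ and roughly $\sqrt{\log q}$ times this quantity. We have not closed these gaps.

\begin{thebibliography}{99}

\bibitem[Abadie et~al.(2010)]{adh2010}
Abadie, A., Diamond, A. and Hainmueller, J. (2010). Synthetic control methods for comparative case studies. \emph{Journal of the American Statistical Association} 105, 493--505.

\bibitem[Bai(2009)]{bai2009}
Bai, J. (2009). Panel data models with interactive fixed effects. \emph{Econometrica} 77, 1229--1279.

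\bibitem[Barvinok(2014)]{barvinok2014}
Barvinok, A. (2014). Thrifty approximations of convex bodies by polytopes. \emph{International Mathematics Research Notices} 2014, 4341--4356.

\bibitem[Chernozhukov et~al.(2021)]{cwz2021}
Chernozhukov, V., W\"uthrich, K. and Zhu, Y. (2021). An exact and robust conformal inference method for counterfactual and synthetic controls. \emph{Journal of the American Statistical Association} 116, 1849--1864.

\bibitem[de Chaisemartin(2026)]{dc2026}
de Chaisemartin, C. (2026). Using pre-trends for inference in difference-in-differences. arXiv:2607.21312.

\bibitem[Dette and Schumann(2024)]{ds2024}
Dette, H. and Schumann, M. (2024). Testing for equivalence of pre-trends in difference-in-differences estimation. \emph{Journal of Business \& Economic Statistics} 42, 1289--1301.

\bibitem[Ghai et~al.(2020)]{ghai2020}
Ghai, U., Lee, H., Singh, K., Zhang, C. and Zhang, Y. (2020). No-regret prediction in marginally stable systems. \emph{Conference on Learning Theory}.

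\bibitem[Ghanem et~al.(2022)]{gsw2022}
Ghanem, D., Sant'Anna, P.~H.~C. and W\"uthrich, K. (2022). Selection and parallel trends. arXiv:2203.09001.

\bibitem[Kiefer and Wolfowitz(1960)]{kw1960}
Kiefer, J. and Wolfowitz, J. (1960). The equivalence of two extremum problems. \emph{Canadian Journal of Mathematics} 12, 363--366.

\bibitem[Lai and Wei(1983)]{lw1983}
Lai, T.~L. and Wei, C.~Z. (1983). Asymptotic properties of general autoregressive models and strong consistency of least-squares estimates of their parameters. \emph{Journal of Multivariate Analysis} 13, 1--23.

\bibitem[Lidl and Niederreiter(1997)]{ln1997}
Lidl, R. and Niederreiter, H. (1997). \emph{Finite Fields}, 2nd edn. Cambridge University Press.

\bibitem[Manski and Pepper(2018)]{mp2018}
Manski, C.~F. and Pepper, J.~V. (2018). How do right-to-carry laws affect crime rates? Coping with ambiguity using bounded-variation assumptions. \emph{Review of Economics and Statistics} 100, 232--244.

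\bibitem[Mikhaeil and Harshaw(2025)]{mh2025}
Mikhaeil, J.~M. and Harshaw, C. (2025). Valid inference when testing violations of parallel trends for difference-in-differences. arXiv:2510.26470.

\bibitem[Montgomery(1994)]{montgomery1994}
Montgomery, H.~L. (1994). \emph{Ten Lectures on the Interface between Analytic Number Theory and Harmonic Analysis}. American Mathematical Society.

\bibitem[Rambachan and Roth(2023)]{rr2023}
Rambachan, A. and Roth, J. (2023). A more credible approach to parallel trends. \emph{Review of Economic Studies} 90, 2555--2591.

\bibitem[Roth(2022)]{roth2022}
Roth, J. (2022). Pretest with caution: event-study estimates after testing for parallel trends. \emph{American Economic Review: Insights} 4, 305--322.

\bibitem[Szeg\H{o}(1975)]{szego1975}
Szeg\H{o}, G. (1975). \emph{Orthogonal Polynomials}, 4th edn. American Mathematical Society.

\bibitem[Tur\'an(1984)]{turan1984}
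Tur\'an, P. (1984). \emph{On a New Method of Analysis and its Applications}. Wiley.

\bibitem[Wang et~al.(2026)]{wscc2026}
Wang, J., Sant'Anna, P.~H.~C., Chernozhukov, V. and Cinelli, C. (2026). Omitted variable bias in difference-in-differences designs. arXiv:2609.19386.

\bibitem[Woodruff and Yasuda(2022)]{wy2022}
Woodruff, D.~P. and Yasuda, T. (2022). High-dimensional geometric streaming in polynomial space. \emph{IEEE Symposium on Foundations of Computer Science}.

\bibitem[Wynn(1970)]{wynn1970}
Wynn, H.~P. (1970). The sequential generation of $D$-optimum experimental designs. \emph{Annals of Mathematical Statistics} 41, 1655--1664.

\bibitem[Yu(1994)]{yu1994}
Yu, B. (1994). Rates of convergence for empirical processes of stationary mixing sequences. \emph{Annals of Probability} 22, 94--116.

\bibitem[Zhang(2026)]{zhang2026}
Zhang, R. (2026). Optimal extrapolation bounds for sparse Fourier sums. arXiv:2607.10501.

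\end{thebibliography}

\appendix

\section{Assumptions \ref{ass1} and \ref{ass2} in the factor model of Section \ref{sec:model}}\label{app:factor}

The entries of the adjugate matrix $\operatorname{adj}(I-zA)$ are polynomials of degree at most $q-1$. Applying $\operatorname{adj}(I-\Lag A)$ to the state equation gives
\[
\det(I-\Lag A)\,x_t=\operatorname{adj}(I-\Lag A)\,\varepsilon_t\qquad(t\ge q).
\]
Extend the shocks to an independent and identically distributed sequence indexed by $\mathbb Z$, and put
\[
p(z)=(1-z)\det(I-zA),\qquad \eta_t=(1-\Lag)\operatorname{adj}(I-\Lag A)\,\varepsilon_t,\qquad\theta=c.
\]
The roots $\phi_j$ are $1$ and the eigenvalues of $A$, and $p(\Lag)\gamma_t=\theta'\eta_t$ for $t>q+1$. Assumption \ref{ass1} thus holds with $r=q+1$ and $d=q$. Since $\eta_t$ is a fixed function of $\varepsilon_{t-q},\dots,\varepsilon_t$, we have $\omega(q)=0$.

\section{Mathematical proofs}

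\subsection{Notation}

Put $N=T+1$, and write $(a,a']$ for $\{a+1,\dots,a'\}$. A \emph{path with loading $\vartheta$} on $J=(a,a']$ is a real sequence $v$ on $J$ such that $p(\Lag)v_t=\vartheta'\eta_t$ for $a+r<t\le a'$. It is a \emph{null path} if $\vartheta=0$. The restriction of a path to a subinterval is a path with the same loading. We write $\|v\|_J=(\sum_{t\in J}v_t^2)^{1/2}$.

An element of $\calV$ is a linear function of $w=(\vartheta,v_1,\dots,v_r)\in\R^D$, say $v_t=f_t'w$, where the random vectors $f_t\in\R^D$ depend only on $\eta$. The paths on $(0,a]$ are exactly the restrictions of elements of $\calV$. For a regularization parameter $\sigma>0$ define the positive definite quadratic forms
\[
Q_a(w)=\sigma^2|w|^2+\sum_{t=1}^a(f_t'w)^2,
\]
which increase with $a$. We identify quadratic forms with their matrices. None of our bounds will depend on $\sigma$.

\subsection{Four lemmas}

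The first lemma is a crude form of Tur\'an's first main theorem.

\begin{lem}\label{lem:turan}
If $\ell\ge r$ and $s$ is a null path on $(a-\ell,a+\ell]$, then
\[
\|s\|_{(a,a+\ell]}\le\tfrac12\,64^r\,\|s\|_{(a-\ell,a]}.
\]
\end{lem}

\noindent\emph{Proof.} Let $\nu=\lfloor\ell/r\rfloor$, so that $r\nu\le\ell\le2r\nu$, and let $\tilde p(z)=\prod_j(1-\phi_j^\nu z)$. The polynomial $\tilde p(z^\nu)$ is the product of $p(z)$ and a polynomial of degree at most $r(\nu-1)$. Hence $\tilde p(\Lag^\nu)s_t=0$ for all $t\in(a,a+\ell]$.

Fix a residue class modulo $\nu$. List the values of $s$ in this class on $(a-r\nu,a+\ell]$ as $y_0,\dots,y_n$. The first $r$ of them belong to dates up to $a$, and at most $2r$ belong to later dates, so $n\le3r-1$. Since $\tilde p(\Lag)y_i=0$ for $r\le i\le n$, the power series $\sum_iy_iz^i$ agrees up to order $n$ with $g(z)/\tilde p(z)$, where $g$ consists of the terms of degree less than $r$ in $\tilde p(z)\sum_{i<r}y_iz^i$.

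Put $Y^2=\sum_{i<r}y_i^2$. The absolute values of the coefficients of $g$ sum to at most $2^r\sqrt r\,Y$. As $|\phi_j|\le1$, the coefficients of $1/\tilde p$ up to order $3r-1$ are bounded by $\binom{4r-2}{r-1}\le2^{4r-2}$. Therefore
\[
\sum_{i=r}^ny_i^2\le2r\cdot r\,2^{10r-4}\,Y^2\le2^{12r-3}\,Y^2 .
\]
Summing over the residue classes proves the claim. \eop

\medskip
The second lemma shows that $Q_a$ grows by a bounded factor over a short interval, except in a few directions. It is the only place where weak dependence is used.

\begin{lem}\label{lem:rank}
Let $I=(a,a+\ell]$ with $\max(r,m)\le\ell\le N/4$ and $a\ge3N/4$. There is a random subspace of $\R^D$, not depending on $\sigma$, on which $Q_{a+\ell}\le e^{9r}Q_a$, and whose codimension $\rho(I)$ satisfies $\E\rho(I)\le16d\ell/N$.
\end{lem}

\noindent\emph{Proof.} Let $n=\lceil N/(6\ell)\rceil$ and
\[
J_i=(a-\ell-3i\ell,\ a+\ell-3i\ell],\qquad i=0,\dots,n-1.
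\]
Since $3(n-1)\ell<N/2\le a-\ell$, these windows contain only positive dates. Consecutive windows are separated by $\ell\ge m$ dates, and $J_i\subset(0,a]$ for $i\ge1$. Define
\[
G_i(\vartheta)=\min\big\{\|u\|_{J_i}^2:\ u\text{ is a path on }J_i\text{ with loading }\vartheta\big\}.
\]
This is the squared distance from the space of null paths to a particular solution that is linear in $\vartheta$. So $G_i$ is a positive semidefinite quadratic form on $\R^d$, and it is the same function of $(\eta_t)_{t\in J_i}$ for every $i$.

Let $G=\sum_iG_i$, with Moore--Penrose inverse $G^+$. Let $\rho(I)$ be the number of eigenvalues of $S=(G^+)^{1/2}G_0(G^+)^{1/2}$ that exceed $1/2$, and let $\Theta$ be the set of $\vartheta$ for which $G^{1/2}\vartheta$ is orthogonal to the corresponding eigenvectors. Then $\Theta$ has codimension $\rho(I)$. Since $\ker G\subset\ker G_0$, we have $G_0=G^{1/2}SG^{1/2}$. Hence $G_0\le G/2$ on $\Theta$, that is,
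\begin{equation}\label{dominated}
G_0(\vartheta)\le\sum_{i=1}^{n-1}G_i(\vartheta)\qquad(\vartheta\in\Theta).
\end{equation}

Moreover, $\rho(I)\le2\tr(G^+G_0)$ and $\sum_i\tr(G^+G_i)\le d$. If the blocks $(\eta_t)_{t\in J_i}$ were independent, symmetry would give $\E\rho(I)\le2d/n$. By induction from the definition of $\omega$, their joint law is within $(n-1)\omega(m)$ in total variation of the product of their laws \citep[Corollary 2.7]{yu1994}. As $0\le\rho(I)\le d$ and $N\le2T$,
\[
\E\rho(I)\le\frac{2d}n+d(n-1)\omega(m)\le\frac{12d\ell}N+\frac{dN}{6\ell T^2}\le\frac{16d\ell}N.
\]

Now consider the subspace of all $w$ whose loading $\vartheta$ lies in $\Theta$. For such a $w$ let $v_t=f_t'w$ and $Y=\|v\|_{(0,a]}$. The restriction of $v$ to $J_i$ is a path with loading $\vartheta$, so \eqref{dominated} gives $G_0(\vartheta)\le Y^2$. Thus there is a path $u$ on $J_0$ with loading $\vartheta$ and $\|u\|_{J_0}\le Y$. The difference $v-u$ is a null path on $J_0$ with norm at most $2Y$ on $(a-\ell,a]$. Lemma \ref{lem:turan} yields $\|v\|_I\le(1+64^r)Y$. The claim follows because $1+(1+64^r)^2\le e^{9r}$. \eop

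\medskip
For positive definite forms $Q\le Q'$ on $\R^D$, let $\mu_1,\dots,\mu_D\ge1$ be the eigenvalues of $Q'$ relative to $Q$, and define the truncated log-determinant
\[
\Phi(Q,Q')=\sum_{i=1}^D\min(\log\mu_i,\,9r).
\]

\begin{lem}\label{lem:split}
Let $Q\le Q'\le Q''$ be positive definite, and suppose that $Q''\le e^{9r}Q$ on a subspace of codimension $\rho$. Then
\[
\Phi(Q,Q')+\Phi(Q',Q'')\le\Phi(Q,Q'')+9r\rho.
\]
\end{lem}

\noindent\emph{Proof.} By the Courant--Fischer theorem, the number $\rho'$ of eigenvalues of $Q''$ relative to $Q$ that exceed $e^{9r}$ is at most $\rho$. Let $U$ be the span of the other eigenvectors, and let $\det_U$ denote the determinant of the restriction of a form to $U$ in a fixed basis. Then
\[
\log\frac{\det_UQ''}{\det_UQ}=\Phi(Q,Q'')-9r\rho'.
\]
For any pair of forms, the $i$th smallest relative eigenvalue on $\R^D$ is at most the $i$th smallest relative eigenvalue on $U$, again by the Courant--Fischer theorem. Each of the remaining $\rho'$ eigenvalues contributes at most $9r$ to $\Phi$. Thus
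\[
\Phi(Q,Q')\le\log\frac{\det_UQ'}{\det_UQ}+9r\rho',\qquad\Phi(Q',Q'')\le\log\frac{\det_UQ''}{\det_UQ'}+9r\rho'.
\]
Adding the two inequalities proves the lemma. \eop

\medskip
The last lemma passes from quadratic forms to maxima. For $u\in\R^D$, regard $u^{\otimes k}$ as a vector in the Euclidean space of symmetric tensors of order $k$, which has dimension $D_k$. For a compact, convex, origin-symmetric set $C\subset\R^D$ with non-empty interior, let
\[
\Psi(C)=\max_\xi\ \log\det\int u^{\otimes k}(u^{\otimes k})'\,d\xi(u),
\]
where $\xi$ ranges over the probability measures on $C$. The maximum is attained and finite, and $\Psi$ increases with $C$.

\begin{lem}\label{lem:design}
For an invertible matrix $B$ we have $\Psi(BC)=\Psi(C)+(2kD_k/D)\log|\det B|$. If $C\subset C'$ and $C'\not\subset M_kC$, then $\Psi(C')\ge\Psi(C)+1$.
\end{lem}

\noindent\emph{Proof.} The map induced by $B$ on symmetric tensors has determinant $(\det B)^{kD_k/D}$, which gives the first claim. For the second, separation yields $u\in C'$ and $w\in\R^D$ with $u'w>M_k$ and $|x'w|\le1$ for all $x\in C$. Let $S$ be the moment matrix of an optimal measure for $C$, and put $z=u^{\otimes k}$. Then $(w^{\otimes k})'Sw^{\otimes k}\le1$, and the Cauchy--Schwarz inequality gives
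\[
z'S^{-1}z\ge(u'w)^{2k}>9D_k.
\]
Rescale the optimal measure by $1-1/D_k$ and add the mass $1/D_k$ at $u$. This multiplies the determinant by
\[
\Big(1-\frac1{D_k}\Big)^{D_k-1}\Big(1-\frac1{D_k}+\frac{z'S^{-1}z}{D_k}\Big)\ge\frac9e>e. \tag*{$\square$}
\]

\subsection{A multiscale decomposition}\label{app:decomp}

Let $\ell_0$ be the smallest multiple of $h$ that is at least $\max(r,m)$. Then $\ell_0\le hr+m$. If $N<4\ell_0$, the bound $p_k$ and the bound on $\E\min(1,\kappa)$ both exceed one and there is nothing to prove. Otherwise choose $H$ of the form $2^j\ell_0$, $j\geq0$, with $N/8<H\le N/4$. Let
\[
I_0=(N-H,N],\qquad\mathcal A=\{N-H+ih:\ 0\le i<H/h\}.
\]
We call the intervals $(a,a+h]$ with $a\in\mathcal A$ \emph{steps}. They partition $I_0$.

Repeated bisection of $I_0$ down to length $\ell_0$ produces dyadic intervals of at most $\log_2T$ different lengths. Each is a union of steps, and Lemma \ref{lem:rank} applies to each. Let $R$ be the sum of $\rho(I)$ over all these intervals, and let $R_0$ be the sum over those of length $\ell_0$. There are $H/\ell$ intervals of length $\ell$, so
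\begin{equation}\label{ER}
\E R\le4d\log_2T,\qquad\E R_0\le4d.
\end{equation}

Starting from $I_0$, bisect an interval whenever its length exceeds $\ell_0$ and $\rho(I)\ge1$. The terminal intervals partition $I_0$, and there are at most $1+R$ of them. Call a terminal interval \emph{regular} if $\rho(I)=0$. The other terminal intervals have length $\ell_0$, and together they contain at most $R_0\ell_0/h$ steps.

For $I=(a,a']$ write $\Phi(I)=\Phi(Q_a,Q_{a'})$ and $g(I)=\log\det Q_{a'}-\log\det Q_a$. We have $\Phi(I_0)\le9rD$. By Lemmas \ref{lem:rank} and \ref{lem:split}, bisecting $I$ increases the sum of $\Phi$ over the current partition by at most $9r\rho(I)$. On a regular interval no eigenvalue is truncated, so $g(I)=\Phi(I)$. Since $\Phi\geq0$, we obtain
\begin{equation}\label{growth}
\sum_{I\text{ regular}}g(I)\le9r(D+R)\qquad\text{for every }\sigma>0.
\end{equation}

\subsection{Proof of Theorem \ref{thm:max}}

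For $a\le N$ let $E_a$ be the event that some path $v$ on $(0,a+h]$ satisfies
\[
\max_{a<t\le a+h}|v_t|>M_k\max_{0<t\le a}|v_t|.
\]
We have to bound $\Pp(E_N)$. If a path witnesses $E_N$, its restriction to $(N-a,N+h]$ witnesses the event $E_a$ shifted by $N-a$. By stationarity, $\Pp(E_N)\le\Pp(E_a)$. Let $X$ be the number of $a\in\mathcal A$ for which $E_a$ occurs. Then
\begin{equation}\label{average}
\Pp(E_N)\le\frac hH\,\E X\le\frac{8h}T\,\E X.
\end{equation}

Fix a realization of $\eta$. Let $C_a$ be the convex hull of $\pm f_1,\dots,\pm f_a$ and the centered ball of radius $\sigma$. Its support function is $\max\{\sigma|w|,\max_{t\le a}|f_t'w|\}$. If $E_a$ occurs, then $C_{a+h}\not\subset M_kC_a$ for all sufficiently small $\sigma$. Choose $\sigma$ so small that this holds for all such $a\in\mathcal A$. By Lemma \ref{lem:design} and the monotonicity of $\Psi$, the number of these dates whose step lies in an interval $I=(a,a']$ is at most $\Psi(C_{a'})-\Psi(C_a)$.

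Let $\mathcal E_a$ be the image of the unit ball under $Q_a^{1/2}$. Comparing support functions gives $C_a\subset\mathcal E_a\subset\sqrt{N+1}\,C_a$ for $a\le N$. By the first part of Lemma \ref{lem:design},
\[
\Psi(C_{a'})\le\Psi(\mathcal E_{a'})=\Psi(\mathcal E_a)+\frac{kD_k}D\,g(I)\le\Psi(C_a)+kD_k\log(N+1)+\frac{kD_k}D\,g(I).
\]
We use this bound on the regular intervals and count every step in the other terminal intervals. With \eqref{growth},
\[
X\le kD_k\Big\{\frac{9r}D(D+R)+(1+R)\log(T+2)\Big\}+\frac{R_0\ell_0}h.
\]
This inequality no longer involves $\sigma$. Take expectations and use \eqref{ER} together with $4rd\le D^2$, $1+4d\le4D$ and $\log(T+2)\le2\log_2T$. This gives
\begin{align*}
\E X&\le kD_k\big\{9D+9D\log_2T+8D\log_2^2T\big\}+D^2+4Dm/h\\
&\le27\,kD_kD\log_2^2T+4Dm/h.
\end{align*}
By \eqref{average}, $\Pp(E_N)\le p_k$. Applying \eqref{main} to $v_t=\gamma_t-\gamma_{T+1}$ gives \eqref{rm}. \eop

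\subsection{Proof of Theorem \ref{thm:rms}}

Let $\kappa_a$ be the supremum of $\|v\|^2_{(a,a+h]}/\|v\|^2_{(0,a]}$ over all paths on $(0,a+h]$, so that $\kappa=\kappa_N$. Dropping early dates can only increase this ratio. By stationarity, $\E\min(1,\kappa)\le\E\min(1,\kappa_a)$ for all $a\in\mathcal A$.

Let $1+\kappa_a^\sigma$ be the largest eigenvalue of $Q_{a+h}$ relative to $Q_a$. Then $\kappa_a^\sigma\uparrow\kappa_a$ as $\sigma\downarrow0$, and
\[
\min(1,\kappa_a^\sigma)\le\log_2(1+\kappa_a^\sigma)\le g((a,a+h])/\log2.
\]
Sum this bound over the steps in regular intervals, and bound the other terms by one. By \eqref{growth}, letting $\sigma\downarrow0$,
\[
\sum_{a\in\mathcal A}\min(1,\kappa_a)\le13r(D+R)+R_0\ell_0/h.
\]
By \eqref{ER}, the expectation of the right-hand side is at most $27D^2\log_2T+4Dm/h$. Multiplying by $h/H\le8h/T$ proves the first claim. If $b_{RMS}>M\beta_{RMS}$, then $\kappa>hM^2/T$. Since $hM^2/T\le1$, the second claim follows from Markov's inequality. \eop

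\subsection{Proof of Theorem \ref{thm:lower}}

In all three constructions $\gamma_t=c'x_t$, and unused coordinates of the state are set to zero.

\medskip\noindent\emph{Part (1).} Put $\mu=2K/\sqrt q$. The condition on $M$ says that $2\mu M<1-\mu$, and in particular $\mu<1$. By Bertrand's postulate there is a prime $n\in(q/4,q/2]$, and $K<\sqrt q/2<n$. For each polynomial $P$ over $\mathbb F_n$ of degree at most $K$ with $P(0)=0$, let
\[
u_P=n^{-1/2}\big(e^{2\pi iP(x)/n}\big)_{x\in\mathbb F_n}\in\mathbb C^n=\R^{2n}\subset\R^q.
\]
Weil's bound states that $|\sum_xe^{2\pi iP(x)/n}|\le(\deg P-1)\sqrt n$ if $1\le\deg P<n$ \citep[Theorem 5.38]{ln1997}. So these are $n^K$ unit vectors whose pairwise inner products are at most $K/\sqrt n\le\mu$ in absolute value.

Let $A=0$, let $\varepsilon_t$ be uniform on these vectors, and let $c=\varepsilon_{T+2}$. With probability at least $1-(T+1)/n^K\ge1/2$, the vector $\varepsilon_{T+2}$ differs from $\varepsilon_1,\dots,\varepsilon_{T+1}$. In that case $\gamma_{T+2}=1$ and $|\gamma_t|\le\mu$ for $t\le T+1$. Hence $|b_1|\ge1-\mu>2\mu M\ge M\|\beta\|_\infty$.

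\medskip\noindent\emph{Part (2).} Let $A=0$, let $\varepsilon_t$ be uniform on $\{-1,1\}^q$, and let $c=s\,\varepsilon_{T+2}/\sqrt q$, where $s$ is an independent random sign. Then $\gamma_1,\dots,\gamma_{T+1}$ are independent normalized sums of random signs, and they are independent of $s$. By Hoeffding's inequality they are all bounded by $\sqrt{2\log(2(T+1)/\alpha)}$ with probability at least $1-\alpha$. This gives the bound on $\|\beta\|_\infty$. Given these variables, $b_1=s\sqrt q-\gamma_{T+1}$ takes two equally likely values at distance $2\sqrt q$. An interval of smaller length misses at least one of them. Hence the probability that $\mathcal I(\beta)$ is shorter than $2\sqrt q$ is at most $2\alpha$.

\medskip\noindent\emph{Part (3).} Let $n=\lfloor q/2\rfloor\ge2$, let $A$ be a companion matrix of $(z^2-1)^n$, and let $e_*$ be a cyclic vector of $A$. As $c$ varies, $(c'A^ie_*)_{i\ge0}$ ranges over all solutions of $(1-\Lag^2)^ny=0$. Let $x_0=0$, and let $\varepsilon_t$ equal $e_*$ with probability $1/(T+2)$ and zero otherwise.

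For an integer $1\le s\le(T+1)/2$, let $F_s$ be the event that the only non-zero shock in periods $1,\dots,T+2$ occurs at $t_0=T+2-2s$. These events are disjoint, and each has probability at least $1/(e(T+2))$. On $F_s$ we have $\gamma_t=0$ for $t<t_0$. For any polynomial $P$ of degree less than $n$, we can choose $c$ such that
\[
\gamma_{t_0+2i}=P(i),\qquad\gamma_{t_0+2i+1}=0\qquad(i\ge0).
\]
Then $\gamma_{T+1}=0$, $b_1=P(s)$ and $\sum_l\beta_l^2=\sum_{i<s}P(i)^2$.

If $s<n$, choose $P$ with $P(0)=\dots=P(s-1)=0$ and $P(s)=1$. If $s\ge n$, we use the discrete Chebyshev polynomials $t_j$, which are orthogonal on $\{0,\dots,s-1\}$ \citep[Section 2.8]{szego1975}. They are given by $t_j(x)=j!\,\Delta^j\binom xj\binom{x-s}j$, with $\Delta$ the forward difference, and satisfy
\[
\sum_{i<s}t_j(i)^2=\frac{(s+j)!}{(2j+1)(s-j-1)!},\qquad t_j(s)=\frac{(s+j)!}{s!}.
\]
Choose $P$ to maximize $P(s)^2/\sum_{i<s}P(i)^2$. The maximum equals
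\[
\sum_{j<n}\frac{2j+1}s\prod_{i=1}^j\frac{s+i}{s-i}\ \ge\ \max\Big\{\frac{n^2}s,\ \frac1s\exp\Big(\frac{n(n-1)}s\Big)\Big\},
\]
where we used $\log\frac{s+i}{s-i}\ge2i/s$. Put $c=0$ outside the events $F_s$. This defines a model in $\calF_q$.

Let $M\ge1$ and $s_0=n(n-1)/\log(2M^2n^2)\le n^2$. On $F_s$ we have $|b_1|>M\|\beta\|_\infty$ if $s=1$ or $s\le s_0$. There are at least $\frac12\min(s_0,T)$ such values of $s$, which gives the first bound. Similarly, $|b_1|>M\beta_{RMS}$ on $F_s$ if $s<Tn^2/M^2$. For $q\le M\le q\sqrt T/8$ this threshold lies between $9$ and $T/4$, so there are at least $Tn^2/(2M^2)$ such values of $s$. This gives the second bound. \eop

\subsection{Proof of Corollary \ref{cor:regimes}}

If the $\gamma_t$ are independent and uniform on $\{0,1\}$, then $|b_1|=1\ge\|\beta\|_\infty$ with probability $1/2$. Hence $M^*(q,T,\alpha)\ge1$. Part (1) now follows by solving the first bound in Theorem \ref{thm:lower}(3) for $M$.

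With $D=2q+1$, $m=q$ and $h=1$ we have $p_1\le2592\,q^2\log_2^2T/T$, which gives the upper bound in (2). If $q\ge16$ and $T\le q^K$, then $2(T+1)\le(q/4)^{2K+2}$. The lower bound in (2) therefore follows from Theorem \ref{thm:lower}(1) with $2K+2$ in place of $K$. Part (3) follows from $M^*\ge1$ and Remark \ref{rem:max}(a). \eop

\end{document}
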